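\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cp}{c^{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Retrieval with Limited Independence:\\ Gaussian Elimination Is No Better than Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard succinct structure for \emph{retrieval} hashes each of $n$ keys to $d$ cells of a table of size $m$ and solves the resulting sparse linear system. With fully random hashing, greedy peeling succeeds up to a load $n/m=\cp_d$, and Gaussian elimination up to a larger load $c_d^*$. As $d$ grows, $\cp_d$ tends to $0$ and $c_d^*$ tends to $1$. Dietzfelbinger and Pagh asked whether simpler hash functions would do as well. We determine, up to constant factors, the degree of independence that is needed: it is $\Theta(\log n)$ for loads below $\cp_d$, and $\Theta(n)$ for loads between $\cp_d$ and $c_d^*$.

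The main result is that at every load above the peeling threshold there is an exactly $\Omega(n)$-wise independent hash class for which the rows of the system are almost always linearly dependent. This holds over every finite field, for all nonzero coefficients, and with any constant number of dependencies. The proof plants dependencies in the core of the hypergraph without changing the joint distribution of any $\delta n$ keys. On the positive side, a spatially coupled layout attains the load $c_d^*$ with a polynomial hash function of degree $O(\log n)$.
\end{abstract}

\section{Introduction}

Consider a mail server that keeps one bit, trusted or untrusted, for each of $n$ senders, and is only ever asked about these senders. It can store a bit array and answer with the XOR of three positions chosen by hashing the sender's address. If the array is filled greedily, about $1.23n$ bits are needed. If it is filled by Gaussian elimination, $1.09n$ bits are enough. Both figures assume an ideal random hash function. We will see that the first survives when the hash function is only $O(\log n)$-wise independent. The second can fail even when the hash function is perfectly random on every set of $\delta n$ keys, and so can every figure below the greedy one.

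\subsection{Problem definition}

Let $S\subseteq U$ be a set of $n$ keys. A \emph{retrieval structure} for $f\colon S\to R$ returns $f(x)$ when given $x\in S$, and may return anything on other inputs. We study the following implementation, for a constant $d\ge3$. A hash function $h$ maps each key $x$ to a tuple $(h_1(x),\dots,h_d(x))$ of distinct cells in $[m]$. We write $A_x$ for the set of these cells. Given a finite field $\F$ and nonzero \emph{coefficients} $g_{x,\ell}\in\F$, let $M$ be the $n\times m$ matrix with entry $g_{x,\ell}$ in position $(x,h_\ell(x))$ and zeros elsewhere. The data structure is a solution $a$ of $Ma=(f(x))_{x\in S}$. The usual case is $\F=\mathrm{GF}(2)$, applied to each bit of the values. Every $f$ can be stored if and only if the \emph{corank} $n-\operatorname{rank}M$ is zero.

A \emph{hash class} is a probability distribution on such functions $h$. It is \emph{$k$-wise independent} if the tuples of any $k$ distinct keys are independent and uniformly distributed, and \emph{fully random} if this holds for all keys together. Note that the whole tuple counts as one hash value.

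\emph{Peeling} repeatedly removes a key that has a cell used by no other remaining key. The keys that are never removed form the \emph{core}. If the core is empty, then $M$ is triangular up to permutations, and the system can be solved in linear time.

Unless stated otherwise, $n=\lfloor cm\rfloor$ for a constant \emph{load} $c>0$, and $m\to\infty$. We write ``whp.'' for probability $1-o(1)$.

\subsection{Motivation}

Retrieval structures of this kind underlie XOR filters for approximate membership~\cite{DP,GL} and several constructions of perfect hash functions~\cite{MWHC}. They are used because they save a few percent of space, so it matters whether the exact thresholds hold for hash functions that can be stored.

The usual way to remove an assumption of full randomness is to show that $k$-wise independence is enough. Five-wise independence suffices for linear probing~\cite{PPR}, and $O(\log n)$-wise independence for cuckoo hashing with two choices~\cite{PR}. Moreover, $n^{\Omega(1)}$-wise independent functions can be evaluated in constant time~\cite{Siegel,Thorup}. It is natural to expect that such functions are good enough for retrieval too.

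\subsection{Previous results}

\paragraph{Fully random hashing.}
Retrieval by peeling goes back to Majewski \emph{et al.}~\cite{MWHC} and Chazelle \emph{et al.}~\cite{CKRT}. The core is empty whp.\ below the load
\begin{equation}\label{eq:cp}
\cp_d=\min_{\lambda>0}\frac{\lambda}{d(1-e^{-\lambda})^{d-1}},
\end{equation}
and has linear size above it~\cite{Molloy}. For large $d$ we have $\cp_d=(1+o(1))(\ln d)/d$. Dietzfelbinger and Pagh~\cite{DP} used Calkin's bounds~\cite{Calkin} to show that Gaussian elimination reaches the load $1-e^{-\Omega(d)}$. The exact threshold for full row rank is the XORSAT threshold $c_d^*$~\cite{DM,DGMMPR,PS}, also over other finite fields~\cite{ACGM}. Table~\ref{tab} lists some values. Walzer~\cite{Walzer} showed that peeling reaches $c_d^*$ if the cells of each key are drawn from a random window of the table. Other layouts give smaller redundancy~\cite{Porat,DW}, and the trade-off between redundancy and query time was determined by Hu \emph{et al.}~\cite{HKL}.

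\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c}
$d$&3&4&5&6\\\hline\hline
$\cp_d$&0.8185&0.7723&0.7018&0.6371\\\hline
$c_d^*$&0.9179&0.9768&0.9924&0.9974
\end{tabular}
\caption{Thresholds for peeling and for full row rank, with fully random hashing.}\label{tab}
\end{table}

\paragraph{Limited randomness.}
The ``split-and-share'' method~\cite{DP,DR} cuts the key set into small pieces and simulates full randomness on each. This changes the data structure and needs large random tables. The first open problem in~\cite{DP} is whether simpler hash functions can be used instead. Aum\"uller, Dietzfelbinger, and Woelfel~\cite{ADW} analyze an explicit class on hypergraphs of low load. Fleischhacker \emph{et al.}~\cite{FLOS} point out that even ordinary peeling had not been shown to work with $k$-wise independence for $k$ much smaller than $n$, and they design a different structure that avoids the question.

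Lower bounds on independence are known for linear probing~\cite{PT} and for cuckoo hashing with two choices~\cite{CK}. Threshold phenomena under limited independence have been studied for random graphs~\cite{AN} and for 3-SAT~\cite{CGJ}. We know of no earlier result on the rank of $M$ under limited independence.

\subsection{New contributions}

Our main result is that the advantage of Gaussian elimination over peeling does not follow from any sublinear degree of independence.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $c>\cp_d$, a finite field $\F$, and an integer $s\ge1$ be fixed. There is $\delta>0$ such that for every set $S$ of $n=\lfloor cm\rfloor$ keys and every choice of nonzero coefficients there is a $\lfloor\delta n\rfloor$-wise independent hash class for which $M$ has corank at least $s$ whp.
\end{theorem}

The independence here is exact. Since $s$ is arbitrary, setting aside a constant number of keys does not repair the failure. If the right-hand side is random, as in a filter, a system of corank $s$ is solvable with probability only $|\F|^{-s}$. Our second result shows that the range of loads in Theorem~\ref{thm:main} cannot be extended.

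\begin{theorem}\label{thm:log}
Let $d\ge3$ and $0<c<\cp_d$. There are constants $K,\varepsilon>0$ such that for every set of $n=\lfloor cm\rfloor$ keys:
\begin{description}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] For every $\lceil K\log n\rceil$-wise independent class, the core is empty with probability $1-(\log n)^{O(1)}/n$.
\item[{\rm(b)}] For some $\lfloor\varepsilon\log n\rfloor$-wise independent class, $M$ has corank at least $n^{1/4}$ whp.
\end{description}
\end{theorem}

\begin{corollary}
Over $\mathrm{GF}(2)$, the least $k$ such that every $k$-wise independent class gives full row rank with probability at least $\frac12$ is
\[
\Theta(\log n)\quad\text{if }0<c<\cp_d,\qquad\qquad \Theta(n)\quad\text{if }\cp_d<c<c_d^*.
\]
\end{corollary}

So for any $k$ with $k=\omega(\log n)$ and $k=o(n)$, the load that $k$-wise independence guarantees is exactly $\cp_d$. This is largest for $d=3$. Additional probes, which make the structure of~\cite{DP} nearly optimal under full randomness, only make the guarantee worse. The space bound of~\cite{DP} can nevertheless be reached with a simple hash function if the layout is changed.

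\begin{theorem}\label{thm:coupled}
Let $d\ge3$, $c<c_d^*$, and $|U|=n^{O(1)}$. There is a retrieval structure for $r$-bit values that uses $\lceil n/c\rceil r+O(\log^2n)$ bits in total. A query evaluates one polynomial of degree $O(\log n)$ and returns the XOR of $d$ table entries. The construction takes expected $O(n)$ evaluations of the polynomial and $O(n)$ other operations.
\end{theorem}

Theorem~\ref{thm:main} is an existence result. It rules out every analysis that uses only the degree of independence, but it does not say that a particular class, such as polynomials, fails.

\subsection{Overview of paper}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:peel} proves Theorem~\ref{thm:log}(a) for a general family of layouts, and Section~\ref{sec:coupled} derives Theorem~\ref{thm:coupled}. A routine estimate on the core and the proof of Theorem~\ref{thm:log}(b) are in the appendices.

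\section{Dependent rows from a highly independent class}\label{sec:main}

We draw a random hypergraph and keep all of it except for the connections inside many small \emph{blocks}. We then reweight the possible connections by the number of ``balanced'' row dependencies they create. Under full randomness and below $c_d^*$, such dependencies are exponentially unlikely. Even so, the reweighting turns out to have only an exponentially small effect on any $\delta n$ blocks, and this effect can be cancelled exactly.

Reweighting by the number of solutions is the idea of \emph{quiet planting}~\cite{KZ}. Passing between row and column dependencies by Fourier expansion is standard for sparse random matrices (see, e.g.,~\cite{Calkin,PS}). The special role of cells of degree~2 is known from work on the clustering of XORSAT solutions, which sets in at the same load $\cp_d$~\cite{AM,IKKM}. The final cancellation is due to Alon, Goldreich, and Mansour~\cite{AGM}. What is new is the use of blocks and balanced vectors, which makes the planting quiet to exponential accuracy.

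Throughout this section $d,c,\F,s$, and the coefficients are fixed, and $m$ is sufficiently large.

\subsection{Results on cores}

\begin{theorem}[Molloy~\cite{Molloy}, Cain and Wormald~\cite{CW}]\label{thm:core}
Let $c>\cp_d$, and let $\lambda$ be the largest solution of $\lambda=cd(1-e^{-\lambda})^{d-1}$. With fully random hashing, whp.\ the core has $n'=(c(1-e^{-\lambda})^d+o(1))m$ keys, and $m_2=(\lambda^2e^{-\lambda}/2+o(1))m$ cells are used by exactly two of these keys.
\end{theorem}

These values satisfy
\begin{equation}\label{eq:theta}
\theta:=(d-1)\frac{2m_2}{dn'}=\frac{(d-1)\lambda}{e^\lambda-1}+o(1)\le1-\Omega(1).
\end{equation}
Indeed, the logarithmic derivative of the function minimized in~(\ref{eq:cp}) is $\lambda^{-1}\bigl(1-(d-1)\lambda/(e^\lambda-1)\bigr)$. It changes sign once, from negative to positive, so it is positive at the largest point where the function equals~$c$.

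\subsection{The basic construction}

\paragraph{Slots and ports.}
Call the pairs $(x,\ell)\in S\times\{1,\dots,d\}$ \emph{slots}. In the \emph{basic experiment} every slot gets an independent uniform cell. Let $\mathcal D$ be the event that each key gets $d$ distinct cells. Its probability tends to $e^{-cd(d-1)/2}>0$, and conditioning on it gives fully random hashing. We postpone this conditioning to the end. The core is the largest set of keys whose slots hit no cell exactly once. The \emph{degree} of a cell is the number of core slots that hit it.

We reveal the outcome in stages. Let $\omega_0$ consist of the set of core keys, the degrees of all cells, and the cells of all slots outside the core. Rearranging the core slots while keeping the degrees does not change which supersets of the core hit a cell exactly once, so it does not change the core. Hence the rest of the experiment can be described as follows: give each cell as many \emph{ports} as its degree, and match the core slots to the ports uniformly at random.

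Let $\omega_1$ be the part of this matching that involves cells of degree~2. The cells of degree at least~3, their ports, and the slots not yet matched are called \emph{heavy}. There are $N=dn'-2m_2$ heavy slots. If $m_3$ is the number of heavy cells, then $m_3\le N/3$. Given $(\omega_0,\omega_1)$, the heavy slots are matched to the heavy ports by a uniform bijection~$\pi$.

\paragraph{Groups.}
Regard each cell of degree~2 as a \emph{link} between the keys that use it. The connected components of the resulting multigraph on the core keys are the \emph{groups}. A group is either a \emph{tree} or \emph{cyclic}. Let $n_i$ be the number of heavy slots in group~$i$. The following consequence of~(\ref{eq:theta}) is proved in Appendix~\ref{app:groups}.

\begin{lemma}\label{lem:groups}
There are constants $c_1,C_1>0$ such that, except for an event whose intersection with $\mathcal D$ has probability $o(1)$, the following hold: $N\ge c_1m$; all degrees are at most $\log m$; $\sum_in_i^2\le C_1N$; and at most $\sqrt N$ heavy slots belong to cyclic groups.
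\end{lemma}

Until Section~\ref{sec:together} we fix $(\omega_0,\omega_1)$ with these properties.

Let $V=\F^s$ and $q=|V|$. A \emph{dependency} is a map $z\colon S\to V$ with $\sum_xM_{x,v}z_x=0$ for every cell $v$. If the values of a dependency span $V$, its $s$ coordinates are linearly independent, and $M$ has corank at least~$s$.

We put $z_x=0$ outside the core and on cyclic groups. On a tree group~$i$, the equations of the links are solved by making each $z_x$ a suitable nonzero multiple of one free vector $\zeta_i\in V$. So $z$ is determined by $\zeta=(\zeta_i)$. A heavy slot $a=(x,\ell)$ \emph{carries} the value $p_a=g_{x,\ell}z_x$. In tree group $i$ we have $p_a=\kappa_a\zeta_i$ for a fixed nonzero $\kappa_a\in\F$, and in cyclic groups $p_a=0$. The map $z$ is a dependency if and only if the values carried to each heavy cell sum to zero. From now on the $\zeta_i$ are independent and uniform.

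\paragraph{Constants.}
Put $C_2=(eq)^{1/3}\exp(C_1+\sqrt{C_1}+1)$. We choose the following positive constants, in this order.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\xi_0\le e^{-2}$, such that $e^q(eq)^{1/3}\xi_0^{1/12}\le1$.
\item $\beta<\xi_0$ and $\alpha=\sqrt\beta\ln(1/\beta)/48$, such that
\begin{equation}\label{eq:beta}
C_2\beta^{1/6}\le\tfrac12,\qquad \alpha\ln q\le\frac{\xi_0}{48},\qquad \beta\ln\frac{eq}{\beta}\le\frac{\alpha^2}{2q^2C_1}.
\end{equation}
All three conditions hold for small $\beta$. For the last one, note that $\alpha^2$ has order $\beta\ln^2(1/\beta)$.
\item An integer $b$, such that $q^2\sqrt{2C_1/b}\le\alpha/4$ and $q\ln(b+1)/b\le\xi_0/48$.
\item $\beta_1=\min\{\beta,(2bC_2)^{-6}\}$ and $\gamma=\beta_1/200$.
\item $\delta_1$, such that $b\delta_1\le\alpha$ and $(e\cdot b!/\delta_1)^{\delta_1}\le e^{\gamma/2}$.
\end{itemize}

\paragraph{Blocks.}
Partition the heavy slots arbitrarily into $B=\lceil N/b\rceil$ \emph{blocks} of size at most $b$. Write $\pi=\pi_0\circ\tau$, where $\pi_0$ is a uniform bijection from heavy slots to heavy ports, and $\tau=(\tau_I)$ consists of an independent uniform permutation of each block~$I$. This $\pi$ is uniform, as required. We will keep $\pi_0$ and change only the distribution of $\tau$. The cells of one key depend on at most $d$ of the $\tau_I$.

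A \emph{bundle} is a set of $q$ slots in one block that carry all $q$ values of $V$. Let $u_I$ be the number of slots of block $I$ that remain after removing as many disjoint bundles as possible. We call $\zeta$ \emph{balanced} if $\sum_Iu_I\le\alpha N$. In that case there is at least one bundle, so the values of $z$ span~$V$.

\begin{lemma}\label{lem:bal}
$\Pr(\zeta\text{ is not balanced})\le\exp\bigl(-\alpha^2N/(2q^2C_1)\bigr)$.
\end{lemma}
\begin{proof}
Let $X_y$ count the slots of $I$ that carry $y$. Then $u_I=|I|-q\min_yX_y\le q\sum_y\bigl|X_y-|I|/q\bigr|$. Suppose $I$ has $n_{i,I}$ slots from group $i$ and $o_I$ slots from cyclic groups. The variance of $X_y$ is at most $\sum_in_{i,I}^2$, and its mean is within $o_I$ of $|I|/q$. By Cauchy--Schwarz,
\[
\E\sum_Iu_I\le q^2\sum_I\Bigl(\sqrt{\textstyle\sum_in_{i,I}^2}+o_I\Bigr)\le q^2\bigl(\sqrt{BC_1N}+\sqrt N\bigr)\le\alpha N/2.
\]
Changing $\zeta_i$ changes $\sum_Iu_I$ by at most $qn_i$. The claim follows from McDiarmid's inequality.
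\end{proof}

For fixed $\pi_0$ we give $\tau$ the weight
\[
W(\tau)=q^{m_3}\,\Pr_\zeta\bigl(\zeta\text{ is balanced and $z$ is a dependency under }\pi_0\circ\tau\bigr).
\]
If $W(\tau)>0$, the corank is at least $s$.

\subsection{The weight is invisible on few blocks}

\begin{lemma}\label{lem:quiet}
Whp.\ over $\pi_0$ there is an integer $Z\ge1$ such that every complex function $f$ with $|f|\le1$ that depends on at most $\delta_1N$ of the $\tau_I$ satisfies
\[
\bigl|\E_\tau[fW]-Z\,\E_\tau[f]\bigr|\le3e^{-3\gamma N}.
\]
\end{lemma}

We use the following estimate twice.

\begin{lemma}\label{lem:single}
Let a set of $N$ elements be split into classes of sizes $k_1,k_2,\dots$, where $\sum_ik_i^2\le CN$, and a rest of $u$ elements. A uniform subset of size $j=\xi N\ge1$ meets no class in exactly one element with probability at most $\xi^{j/2}\exp(Cj+u\sqrt\xi)$.
\end{lemma}
\begin{proof}
For $t>0$ the number of such subsets is at most $t^{-j}(1+t)^u\prod_i\bigl((1+t)^{k_i}-k_it\bigr)$. Since $e^y-y\le e^{y^2}$ for $y\ge0$, this is at most $t^{-j}\exp(tu+t^2CN)$. Take $t=\sqrt\xi$ and divide by $\binom Nj\ge\xi^{-j}$.
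\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
Let $\psi$ be a nontrivial additive character of $\F$. Let $\sigma$ range over all maps from heavy cells to $V$. Each port inherits the value of its cell, and $\sigma_a$ denotes the value of the port $\pi(a)$. Expanding the equation of each heavy cell in characters gives
\begin{equation}\label{eq:fourier}
W(\tau)=\sum_\sigma\E_\zeta\bigl[\mathbf 1_{\rm bal}\,\chi_\sigma\bigr],\qquad \chi_\sigma=\psi\Bigl(\sum_a\langle\sigma_a,p_a\rangle\Bigr),
\end{equation}
where $\mathbf 1_{\rm bal}$ indicates that $\zeta$ is balanced.

For each $\sigma$ fix a most frequent port value $w=w(\sigma)$. Ports with other values, and the slots matched to them, are \emph{defects}. Let $j=\xi N$ be the number of defect ports. They belong to at most $j/3$ of the $m_3\le N/3$ heavy cells. So for $j\ge1$,
\begin{equation}\label{eq:count}
\#\{\sigma\text{ with $j$ defects}\}\le q\sum_{i\le j/3}\binom{m_3}{i}q^i\le q\,(eq/\xi)^{j/3}.
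\end{equation}
We split the sum~(\ref{eq:fourier}) into three ranges of $\xi$.

\medskip\noindent\emph{Few defects: $\xi\le\beta$.}
Call $\sigma$ \emph{null} if $\sum_a\kappa_a\sigma_a=0$ in every tree group, the sum being over the heavy slots of the group. Then $\E_\zeta\chi_\sigma$ is $1$ if $\sigma$ is null and $0$ otherwise. By~(\ref{eq:count}), Lemma~\ref{lem:bal}, and~(\ref{eq:beta}), dropping the factor $\mathbf 1_{\rm bal}$ in this range changes $W(\tau)$ by at most
\begin{equation}\label{eq:err1}
(N+1)\,q\,(eq/\beta)^{\beta N/3}\exp\bigl(-\alpha^2N/(2q^2C_1)\bigr)\le e^{-3\gamma N}.
\end{equation}
Whether a constant $\sigma$ is null does not depend on $\pi$. Let $Z\ge1$ be the number of null constants.

Now let $\sigma$ have $j\ge1$ defects. Call a tree group \emph{skew} if $\sum_a\kappa_aw\ne0$. If $\sigma$ is null, then the set $Y$ of defect slots meets every skew group, and meets no other tree group in exactly one slot. Call a set $Y$ with these two properties \emph{admissible}. If an admissible set of size $j$ exists, there are at most $j$ skew groups, and by Cauchy--Schwarz they contain at most $\sqrt{jC_1N}$ heavy slots. Apply Lemma~\ref{lem:single} with the other tree groups as classes and with $u\le\sqrt{jC_1N}+\sqrt N$. It shows that the fraction of admissible sets among all sets of size $j$ is at most $\xi^{j/2}\exp\bigl((C_1+\sqrt{C_1}+1)j\bigr)$. Since $\pi$ is uniform, (\ref{eq:count}) yields
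\begin{equation}\label{eq:null}
\E_{\pi_0,\tau}\,\#\{\text{null }\sigma\text{ with $j$ defects}\}\le q\,(C_2\xi^{1/6})^j .
\end{equation}

For constant $j$ this bound is only polynomially small, and this is where the blocks are needed. If $\sigma$ is null for \emph{some} $\tau$, then the preimage of its defect ports under $\pi_0$ is $\tau(Y)$ for an admissible $Y$. Each $Y$ has at most $b^j$ such images. So the probability over $\pi_0$ that some $\sigma$ with $0<\xi\le\beta_1$ is null for some $\tau$ is at most
\[
\sum_{1\le j\le\beta_1N}q\bigl(bC_2(j/N)^{1/6}\bigr)^j=o(1).
\]
(The $j$th term is at most $q2^{-j}$ and tends to $0$.) For $\beta_1<\xi\le\beta$, the bounds~(\ref{eq:null}) sum to at most $2q2^{-\beta_1N}\le e^{-4\gamma N}$. By Markov's inequality, whp.\ over $\pi_0$,
\begin{equation}\label{eq:err2}
\E_\tau\,\#\{\text{null }\sigma\text{ with }0<\xi\le\beta\}\le e^{-3\gamma N}.
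\end{equation}

\medskip\noindent\emph{A bound for the other two ranges.}
Fix a set $J$ of at most $\delta_1N$ blocks and a balanced $\zeta$. The character $\chi_\sigma$ is a product of factors $\chi_{\sigma,I}$, one for each block. If $f$ depends only on the blocks in $J$, then
\[
\bigl|\E_\tau[f\chi_\sigma]\bigr|\le K_J(\sigma,\zeta):=\prod_{I\notin J}\bigl|\E_{\tau_I}\chi_{\sigma,I}\bigr|.
\]
We will show that
\begin{equation}\label{eq:goal}
\sum_{\sigma:\ \xi>\beta}\E_{\pi_0}K_J(\sigma,\zeta)\le e^{-4\gamma N}.
\end{equation}

\medskip\noindent\emph{A moderate number of defects: $\beta<\xi\le\xi_0$.}
Fix a maximum family of disjoint bundles in the blocks outside $J$. It leaves at most $\alpha N+b|J|\le2\alpha N$ slots uncovered. Composing $\tau$ with independent uniform permutations of the bundles does not change its distribution. Suppose a bundle contains exactly one defect, of value $y\ne w$. After permuting, the contribution of this bundle to $\chi_\sigma$ is a constant times $\psi(\langle y-w,p\rangle)$ with $p$ uniform in $V$, and this has mean zero. Hence $K_J(\sigma,\zeta)$ is at most the probability over $\tau$ that no bundle contains exactly one defect.

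Average over $\pi_0$, and apply Lemma~\ref{lem:single} with the bundles as classes and $C=q$. By~(\ref{eq:count}) and the choice of $\xi_0$, the maps $\sigma$ with $j$ defects contribute at most
\[
q\bigl(e^q(eq)^{1/3}\xi^{1/6}\bigr)^je^{2\alpha N\sqrt\xi}\le q\exp\Bigl(-N\sqrt\xi\,\bigl(\tfrac1{12}\sqrt\xi\ln\tfrac1\xi-2\alpha\bigr)\Bigr).
\]
The function $\sqrt\xi\ln(1/\xi)$ increases on $(0,e^{-2}]$, so $2\alpha\le\frac1{24}\sqrt\xi\ln(1/\xi)$. The whole range therefore contributes at most $Nqe^{-\beta N/24}$.

\medskip\noindent\emph{Many defects: $\xi>\xi_0$.}
For a word $y$ over $V$, let $R(y)$ be the number of its distinct rearrangements. Let $p^I$ be the word carried by block $I$, and let $\sigma^I$ be the word of values of the ports $\pi_0(I)$. The number $\E_{\tau_I}\chi_{\sigma,I}$ is the Fourier coefficient at $\sigma^I$ of the uniform distribution on the rearrangements of $p^I$. This coefficient is the same at all rearrangements of $\sigma^I$, so Parseval's identity gives
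\[
\bigl|\E_{\tau_I}\chi_{\sigma,I}\bigr|^2\le\frac{q^{|I|}}{R(p^I)R(\sigma^I)}\le\frac{q^{u_I}(b+1)^q}{R(\sigma^I)}.
\]
For the second inequality, note that $p^I$ has a subword of length $|I|-u_I$ in which all values occur equally often. The rearrangements of this subword form the largest of at most $(b+1)^q$ classes of words of that length. For $I\in J$ we use $1\le q^b/R(\sigma^I)$. Together,
\[
K_J(\sigma,\zeta)^2\le q^{2\alpha N}(b+1)^{qB}\Big/\prod_IR(\sigma^I).
\]

Let $P$ be the distribution of the values of $\sigma$ over the heavy ports, and let $H(P)$ be its entropy in nats. The word of all port values has $R\ge e^{NH(P)}/(N+1)^q$ rearrangements, and $\pi_0$ selects one uniformly. There are at most $(b+1)^{qB}$ ways to prescribe how often each value occurs in each block, and each feasible way is realized by exactly $\prod_IR(\sigma^I)$ rearrangements. Thus $\E_{\pi_0}\prod_IR(\sigma^I)^{-1}\le(b+1)^{qB}/R$, and by Jensen's inequality
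\[
\E_{\pi_0}K_J(\sigma,\zeta)\le q^{\alpha N}(b+1)^{qB}(N+1)^{q/2}\,e^{-NH(P)/2}.
\]

At most $e^{NH(P)/3}$ maps $\sigma$ have a given distribution $P$. To see this, let $D_v\ge3$ be the degree of the heavy cell $v$. Then
\[
\sum_\sigma\prod_vP(\sigma(v))^{D_v/3}=\prod_v\sum_{y\in V}P(y)^{D_v/3}\le1,
\]
and each map with distribution $P$ contributes $e^{-NH(P)/3}$ to the left side. There are at most $(N+1)^q$ distributions, and in this range $H(P)\ge-\ln(1-\xi)>\xi_0$. So the range contributes at most
\[
(N+1)^{2q}\,q^{\alpha N}(b+1)^{qB}\,e^{-\xi_0N/6}\le e^{-\xi_0N/12}.
\]
This proves~(\ref{eq:goal}).

\medskip
There are at most $(e/\delta_1)^{\delta_1N}\le e^{\gamma N/2}$ sets $J$. Average~(\ref{eq:goal}) over $\zeta$, sum over $J$, and apply Markov's inequality. Whp.\ over $\pi_0$, all $J$ satisfy
\[
\E_\zeta\Bigl[\mathbf 1_{\rm bal}\sum_{\sigma:\ \xi>\beta}K_J(\sigma,\zeta)\Bigr]\le e^{-3\gamma N}.
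\]
Inserting this, (\ref{eq:err1}), and~(\ref{eq:err2}) into~(\ref{eq:fourier}) proves the lemma.
\end{proof}

\begin{remark}
Each range rests on the inequality $\frac13<\frac12$. The entropy of $\sigma$ is at most a third of the entropy of its word of port values, because heavy cells have three or more ports. Randomizing the connections gains half of that entropy. The condition $c>\cp_d$ is used only through Lemma~\ref{lem:groups}, which lets us absorb the cells of degree~2 into groups.
\end{remark}

\subsection{Putting things together}\label{sec:together}

\paragraph{Exact independence.}
Suppose $\pi_0$ satisfies Lemma~\ref{lem:quiet}. Taking $f=1$ shows that $\E_\tau W\ge3/4$, so $\varphi=W/\E_\tau W$ is a probability density with respect to the uniform distribution of $\tau$. Identify the permutations of block $I$ with the elements of the cyclic group of order $|I|!$, in any way. Call a character of the product group \emph{short} if it is nontrivial and depends on at most $\delta_1N$ blocks. There are at most $(e\cdot b!/\delta_1)^{\delta_1N}\le e^{\gamma N/2}$ short characters. By Lemma~\ref{lem:quiet}, each has $|\hat\varphi(\chi)|\le4e^{-3\gamma N}$. Following~\cite{AGM}, put
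\[
\Delta=\sum_{\chi\text{ short}}|\hat\varphi(\chi)|\le4e^{-2\gamma N},\qquad
\varphi'=\frac{1}{1+\Delta}\Bigl(\varphi+\Delta-\sum_{\chi\text{ short}}\hat\varphi(\chi)\chi\Bigr).
\]
The function $\varphi'$ is real, has mean $1$, and satisfies $\varphi'\ge\varphi/(1+\Delta)$. So it is a density, and under it $W(\tau)>0$ with probability at least $1-\Delta$. Its short Fourier coefficients vanish. Hence any $\delta_1N$ of the $\tau_I$ are independent and uniform under~$\varphi'$.

\paragraph{Distinct cells.}
Given $\omega=(\omega_0,\omega_1,\pi_0)$, the event $\mathcal D$ depends on $\tau$ only through pairs of heavy slots of the same key. Such a pair can get the same cell only if $\pi_0$ sends two slots from the union of their blocks to one cell. As degrees are at most $\log m$, this has probability $O(b^2\log m/N)$. So whp.\ there are at most $\sqrt m/2$ such pairs, and $\mathcal D$ is determined by $\omega$ and at most $\sqrt m$ of the $\tau_I$, whose indices depend only on~$\omega$.

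\paragraph{The hash class.}
Call $\omega$ \emph{good} if it has this property and those in Lemmas~\ref{lem:groups} and~\ref{lem:quiet}. In the basic experiment, the probability that $\mathcal D$ occurs and $\omega$ is not good is $o(1)$. Draw $\omega$ as in the basic experiment. Draw $\tau$ from $\varphi'$ if $\omega$ is good, and uniformly otherwise. Finally, condition on $\mathcal D$. Keys outside $S$ get independent uniform values.

Let $k=\lfloor\delta_1c_1m/(2d)\rfloor$. For good $\omega$, the event $\mathcal D$ and the cells of any $k$ keys together depend on at most $dk+\sqrt m\le\delta_1N$ blocks. So before the conditioning, the joint distribution of $\omega$, the indicator of $\mathcal D$, and the cells of these keys is the same as in the basic experiment. After the conditioning, the class is therefore exactly $k$-wise independent. The corank is less than $s$ with probability at most $(o(1)+4e^{-2\gamma c_1m})/\Pr(\mathcal D)=o(1)$. This proves Theorem~\ref{thm:main}.

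\section{Peeling with logarithmic independence}\label{sec:peel}

In this section the sets $A_x$ need not be uniform. A \emph{layout} is a distribution $\mu$ on the $d$-subsets of $[m]$, one for each $m$. It is \emph{smooth} if there is a constant $\Lambda\ge1$ with $\mu(A)\le\Lambda m^{-d}$ for all $A$, and $1/\Lambda\le n/m\le\Lambda$. Then a given set of $i\le d$ cells lies in $A_x$ with probability at most $\Lambda m^{-i}$. Now $k$-wise independence means that any $k$ of the sets $A_x$ are independent with distribution~$\mu$.

Let $G$ be the bipartite graph that joins each key to its cells. A \emph{support of height $T$} is a subtree of $G$, rooted at a cell, in which every cell of depth less than $2T$ has exactly one child key, every key has its other $d-1$ cells as children, and the cells of depth $2T$ are leaves. A cell $v$ is \emph{$T$-alive} if the ball of radius $2T$ around $v$ is a tree and contains a support of height $T$ rooted at~$v$. The layout \emph{peels quickly} if for every $\eta>0$ there is $T\ge1$ such that, for large $m$ and fully independent sets $A_x$, the expected number of $T$-alive cells is at most $\eta m$.

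The uniform layout peels quickly when $c<\cp_d$. By the usual Poisson approximation of a ball, the probability of being $T$-alive tends to $y_T$, where $y_0=1$ and $y_{T+1}=1-\exp(-cd\,y_T^{d-1})$. This sequence decreases to a fixed point, and by~(\ref{eq:cp}) the only fixed point is $0$. So the next theorem implies Theorem~\ref{thm:log}(a).

\begin{theorem}\label{thm:peel}
For every smooth layout that peels quickly there is $K$ such that, under $\lceil K\log n\rceil$-wise independence, the core is empty with probability $1-(\log n)^{O(1)}/n$.
\end{theorem}

We use a witness tree of logarithmic size, as in the analysis of balanced allocations (see, e.g.,~\cite{Voecking}). A plain union bound over supports diverges near the threshold. We therefore attach to each leaf a complete description of its neighborhood, which also says which keys are \emph{absent}. Such statements can be handled by truncated inclusion--exclusion, as in~\cite{EGLNV}.

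\subsection{Patterns}

A \emph{pattern} $\Gamma$ consists of a set $X$ of keys, a prescribed set $A'_x$ for each $x\in X$, and a set $Q$ of \emph{closed} cells. It \emph{occurs} if $A_x=A'_x$ for all $x\in X$ and no other key uses a closed cell. Its size is $|X|+|Q|$, and its weight is
\[
\operatorname{wt}(\Gamma)=e^{-\nu}\prod_{x\in X}\mu(A'_x),\qquad\text{where }\nu=n\sum_{v\in Q}\Pr_{A\sim\mu}(v\in A).
\]

\begin{lemma}\label{lem:pattern}
Let $1\le L=O(\log n)$ and $k\ge12\Lambda^2L$. Under $k$-wise independence, a pattern of size at most $L$ occurs with probability at most $3\operatorname{wt}(\Gamma)$. Under full independence it occurs with probability at least $\operatorname{wt}(\Gamma)/2$.
\end{lemma}
\begin{proof}
Condition on the sets of the keys in $X$. Let $n_0=n-|X|$, and let $p$ be the probability that a set drawn from $\mu$ meets $Q$. By smoothness, $np\le\nu\le\Lambda^2L$ and $n_0p=\nu-O(L^2/m)$. So $(1-p)^{n_0}=(1+o(1))e^{-\nu}$, which gives the second claim.

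For the first, let $j$ be the least even integer with $j\ge e^2\Lambda^2L$. The remaining keys are $j$-wise independent. By the Bonferroni inequalities, the probability that none of them meets $Q$ is at most
\[
\sum_{i=0}^j(-1)^i\binom{n_0}{i}p^i\le(1-p)^{n_0}+\binom{n_0}{j}p^j\le(1+o(1))e^{-\nu}+e^{-j}\le3e^{-\nu}.\qedhere
\]
\end{proof}

Put $\eta=1/(6\Lambda^2)$, and take $T$ from the definition of quick peeling. For a constant $D$ we define two kinds of \emph{leaf patterns}, each rooted at a cell.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] A tree that is a possible ball of radius $2T$ around a $T$-alive root, and in which every cell has at most $D$ children. The cells of depth less than $2T$ are closed.
\item[(ii)] A path with $j<T$ keys from the root to a cell, together with $D$ further keys that use this cell. No cell is closed.
\end{itemize}
For a fixed root, the patterns of kind (i) are disjoint events. By the second claim of Lemma~\ref{lem:pattern}, their total weight over all roots is at most $2\eta m$. The total weight of kind (ii) is at most $m\sum_{j<T}\Lambda^{2j+2D}/D!$. We choose $D$ so that this is at most $\eta m$. All leaf patterns then have size $O(1)$, and their total weight is at most $3\eta m$.

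\subsection{The witness tree}

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
Let $t$ be least with $\ell:=(d-1)^t\ge3\log_2m$, and put $\rho=2t+2T+2=O(\log\log n)$.

We first exclude balls with two cycles. If a ball of radius $\rho$ in $G$ has two edges outside a breadth-first search tree, then it contains a connected subgraph with minimum degree at least~2, at most $4\rho+1$ nodes, and one more edge than nodes. There are $O(\rho^3)$ shapes for such a subgraph. A shape with $a$ keys and $a'$ cells has at most $n^am^{a'}\Lambda^am^{-(a+a'+1)}\le\Lambda^{2a}/m$ copies in expectation. So except with probability $(\log n)^{O(1)}/n$, no such ball exists.

Suppose that no such ball exists and that the core contains a key $x$. In the search tree of depth $\rho$ from $x$, the endpoints of the at most one extra edge lie in at most two of the $d\ge3$ subtrees below $x$. Choose one of the other subtrees. Each of its nodes of depth less than $\rho$ has no neighbors in $G$ besides its parent and its children. Every cell of a core key is used by a second core key. So, descending through the core from the root of this subtree, we find a support of height $t+T$.

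Call the top part of height $t$ the \emph{skeleton}. It has $\ell$ leaves, and $a$ keys and $a$ inner cells, where $\ell=(d-2)a+1$. Consider the full subtree of depth $2T$ below a leaf of the skeleton. It contains a support of height $T$. Either it is a leaf pattern of kind (i), or one of its cells has more than $D$ children and it contains a leaf pattern of kind (ii). The skeleton and the $\ell$ leaf patterns have disjoint keys and disjoint closed cells. Together they form one pattern of size $O(\log n)$, and this pattern occurs.

Its weight is the product of the weights of the parts. Choose $K$ so large that Lemma~\ref{lem:pattern} applies. Summing over the keys and inner cells of the skeleton and over the leaf patterns, the probability that any such pattern occurs is at most
\[
3\,n^am^a(\Lambda m^{-d})^a(3\eta m)^\ell=3m\,(\Lambda n/m)^a(3\eta)^\ell\le3m\,(3\Lambda^2\eta)^\ell=3m2^{-\ell}\le3/m^2.\qedhere
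\]
\end{proof}

\section{Application to retrieval in almost optimal space}\label{sec:coupled}

We prove Theorem~\ref{thm:coupled}. Let $m=\lceil n/c\rceil$. Choose constants $z$ and $c'<c_d^*$ with $c'z/(z+1)=c$. In Walzer's spatially coupled hypergraph~\cite{Walzer}, each key picks a uniform window of length $m/(z+1)$ inside $[0,m)$, and then $d$ independent uniform points in the window, rounded down. His Theorem~1.2(i) states that for $c'<c_d^*$ this hypergraph is peelable whp. We use the following fact from its proof: as first $m\to\infty$ and then $T\to\infty$, the expected fraction of cells that survive $T$ rounds of parallel peeling tends to~$0$.

In the local limit, the number of keys at a cell that begin a support of height $T$ is Poisson distributed. The cell is $T$-alive if this number is at least~1, and survives $T$ rounds if it is at least~2. So the expected fraction of $T$-alive cells tends to $0$ as well.

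To implement the layout, take a prime $p=n^{O(1)}$ with $p\ge\max\{|U|,m^{d+3}\}$. Hash the keys by a random polynomial of degree $\lceil K\log n\rceil$ over $\mathrm{GF}(p)$. From the hash value read off a window of $\lfloor m/(z+1)\rfloor$ consecutive cells and $d$ distinct cells in it, as uniformly as $p$ permits. This layout is smooth. It can be coupled with Walzer's so that each key differs with probability $O(1/m)$, which changes the expected number of $T$-alive cells by $o(m)$. Hence it peels quickly.

By Theorem~\ref{thm:peel} the core is empty whp., so we expect to try $1+o(1)$ polynomials. Peeling and back substitution take $O(n)$ operations. The table has $mr$ bits and the polynomial has $O(\log^2n)$ bits. This proves Theorem~\ref{thm:coupled}.

\begin{remark}
The proof uses only $O(\log n)$-wise independence. The polynomial may thus be replaced by the classes of Siegel~\cite{Siegel} or Thorup~\cite{Thorup}. This gives constant query time with $O(n^\varepsilon)$ additional words, for any constant $\varepsilon>0$, without splitting the key set.
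\end{remark}

\section{Open problems}

Our classes choose the $d$ cells of a key jointly. Does Theorem~\ref{thm:main} remain true when $h_1,\dots,h_d$ must be drawn independently of each other? Do concrete classes, such as polynomials or tabulation, give full row rank up to $c_d^*$ in the uniform layout? By Theorem~\ref{thm:main}, a proof would have to use more than their degree of independence.

We obtain any constant corank. How large can the corank be between the two thresholds under, say, polylogarithmic independence? In particular, can it be linear in $n$?

\appendix

\section{The sizes of the groups}\label{app:groups}

We prove Lemma~\ref{lem:groups}. Whp.\ no cell is hit by more than $\log m$ slots. By Theorem~\ref{thm:core}, except for an event whose intersection with $\mathcal D$ has probability $o(1)$, the data $\omega_0$ satisfy~(\ref{eq:theta}) and $n'=\Theta(m)$. Then $N=dn'(1-\theta/(d-1))=\Theta(m)$. Fix such an $\omega_0$.

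Let $X_j$ be the number of directed paths with $j\ge1$ links and distinct keys, and write $(y)_j$ for the falling factorial. There are $(n')_{j+1}d^{j+1}(d-1)^{j-1}$ ways to choose the slots of such a path. Any $j$ disjoint pairs of slots are all linked with probability $2^j(m_2)_j/(dn')_{2j}$. For $0\le i<j$ we have $dn'-d(i+1)\le dn'-2i-1$ and $(2m_2-2i)/(dn'-2i)\le2m_2/(dn')$. Therefore $\E X_j\le dn'\theta^j$.

The sum of the squared numbers of keys in the groups is at most $n'+\sum_jX_j$, so $\sum_in_i^2\le d^2(n'+\sum_jX_j)$. Fix $j_0$. Exchanging the ports of two slots changes $\sum_{j\le j_0}X_j$ by $O(1)$. By Azuma's inequality for random permutations, this sum is whp.\ at most $dn'/(1-\theta)+m$. By Markov's inequality, $\sum_{j>j_0}X_j\le m$ except with probability $O(\theta^{j_0})$. Since $j_0$ is arbitrary, $\sum_in_i^2\le C_1N$ whp., for a constant $C_1$.

Every key in a cyclic group starts a path with $j\ge0$ links whose last key has a further link to a key on the path. Given the path, there are at most $d^2(j+1)$ candidate pairs of slots for this link, and each is linked with probability at most $1/(N-1)$. The expected number of keys in cyclic groups is thus at most $\sum_{j\ge0}dn'\theta^jd^2(j+1)/(N-1)=O(1)$. Markov's inequality gives the last claim.

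\section{Logarithmic independence is necessary}

We prove Theorem~\ref{thm:log}(b). The proof works at every constant load. Let $k=\lfloor\varepsilon\log n\rfloor$ for a small constant $\varepsilon$. Below, $C$ denotes constants that depend only on $c$ and $d$. We view the keys as edges of a $d$-uniform hypergraph on the cells. We will exchange some small components of a random hypergraph for a dense one, in such a way that all subgraphs with at most $k$ edges keep their counts.

\paragraph{Counts determine marginals.}
Let $i(P,H)$ be the number of embeddings of $P$ into $H$, injective on cells and on edges. Suppose $H$ and $H'$ have $i(P,H)=i(P,H')$ for all connected $P$ with at most $k$ edges, including a single cell. Then the same holds for all $P$ with at most $k$ edges. Indeed, $i(P_1,H)\,i(P_2,H)$ is the count for the disjoint union of $P_1$ and $P_2$ plus the counts for all their overlapping unions. These have fewer components, so induction applies. Consequently, after a random relabeling of keys and cells and a random ordering of each edge, $H$ and $H'$ give the same distribution on any $k$ keys.

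\paragraph{A dense hypergraph without short cycles.}
Start with $n_1=\lfloor m^{1/3}\rfloor$ cells and let $D=4d$. While possible, add an edge on $d$ cells that have degree less than $D$ and are pairwise more than $k$ edges apart. At the end, the cells of degree less than $D$ lie in at most $d-1$ balls of radius $k$. These contain at most $d(dD)^{k+1}\le n_1/2$ cells. The resulting hypergraph $F$ has at least $2n_1$ edges and no cycle with $k$ or fewer edges. Any matrix $M$ whose hypergraph contains $F$ has corank at least $n_1\ge n^{1/4}$.

\paragraph{Writing $F$ as a combination of trees.}
Let $\mathcal T$ be the set of connected subhypergraphs of $F$ with at most $k$ edges, including single cells. All of them are trees. For $T\in\mathcal T$ put $a_T=\sum_Y(-1)^{|Y|}$, where $Y$ ranges over the sets of edges of $F$ outside $T$ such that each edge of $Y$ meets $T$, and $T\cup Y$ has at most $k$ edges. Since degrees are bounded, $\sum_T|a_T|\le n_1C^k$.

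For every $T_0\in\mathcal T$ we have $\sum_{T\supseteq T_0}a_T=1$. To see this, collect the terms by $T'=T\cup Y$ and root $T'$ at $T_0$. The possible $Y$ are all subsets of the set of edges of $T'$ that are outside $T_0$ and have no child edge. Their signs cancel unless $T'=T_0$. It follows that $i(P,F)=\sum_Ta_T\,i(P,T)$ for every connected $P$ with at most $k$ edges.

Let $F^+$ be the disjoint union of $a_T$ copies of each $T$ with $a_T>0$. Let $F^-$ be the disjoint union of $F$ and $|a_T|$ copies of each $T$ with $a_T<0$. Then $F^+$ and $F^-$ have the same counts. In particular, they have the same numbers of cells and edges.

\paragraph{The exchange.}
Let $H$ be fully random. A tree $T\in\mathcal T$ with $j$ edges has $v=(d-1)j+1$ cells and at most $C^k$ automorphisms. The expected number of components of $H$ isomorphic to $T$ is
\[
\frac{(m)_v(n)_j}{|\mathrm{Aut}\,T|\binom md^j}\left(\binom{m-v}{d}\Big/\binom md\right)^{n-j}\ge mC^{-k}\ge m^{0.9}.
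\]
Changing one edge changes this number by $O(1)$. By McDiarmid's inequality and a union bound, whp.\ each $T\in\mathcal T$ occurs as a component at least $m^{0.9}/2\ge n_1C^k$ times. In that case replace a copy of $F^+$, made of components of $H$, by $F^-$. Otherwise keep $H$. Then relabel at random. The counts are unchanged in either case, so the class is exactly $k$-wise independent. Its hypergraph contains $F$ whp.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{AM} D.~Achlioptas and M.~Molloy, The solution space geometry of random linear equations, \emph{Random Struct. Algorithms} \textbf{46}(2), 2015.
\bibitem{AGM} N.~Alon, O.~Goldreich, and Y.~Mansour, Almost $k$-wise independence versus $k$-wise independence, \emph{Inf. Process. Lett.} \textbf{88}(3), 2003.
\bibitem{AN} N.~Alon and A.~Nussboim, $k$-wise independent random graphs, Proc. FOCS 2008.
\bibitem{ADW} M.~Aum\"uller, M.~Dietzfelbinger, and P.~Woelfel, A simple hash class with strong randomness properties in graphs and hypergraphs, arXiv:1611.00029.
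\bibitem{ACGM} P.~Ayre, A.~Coja-Oghlan, P.~Gao, and N.~M\"uller, The satisfiability threshold for random linear equations, \emph{Combinatorica} \textbf{40}, 2020.
\bibitem{CW} J.~Cain and N.~Wormald, Encores on cores, \emph{Electron. J. Combin.} \textbf{13}, 2006.
\bibitem{Calkin} N.\,J.~Calkin, Dependent sets of constant weight binary vectors, \emph{Combin. Probab. Comput.} \textbf{6}(3), 1997.
\bibitem{CGJ} I.~Caragiannis, N.~Gravin, and Z.~Jiang, On the satisfiability of random 3-SAT formulas with $k$-wise independent clauses, arXiv:2411.03813.
\bibitem{CKRT} B.~Chazelle, J.~Kilian, R.~Rubinfeld, and A.~Tal, The Bloomier filter: an efficient data structure for static support lookup tables, Proc. SODA 2004.
\bibitem{CK} J.~Cohen and D.\,M.~Kane, Bounds on the independence required for cuckoo hashing, manuscript, 2009.
\bibitem{DGMMPR} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh, and M.~Rink, Tight thresholds for cuckoo hashing via XORSAT, Proc. ICALP 2010.
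\bibitem{DP} M.~Dietzfelbinger and R.~Pagh, Succinct data structures for retrieval and approximate membership, Proc. ICALP 2008.
\bibitem{DR} M.~Dietzfelbinger and M.~Rink, Applications of a splitting trick, Proc. ICALP 2009.
\bibitem{DW} M.~Dietzfelbinger and S.~Walzer, Constant-time retrieval with $O(\log m)$ extra bits, Proc. STACS 2019.
\bibitem{DM} O.~Dubois and J.~Mandler, The 3-XORSAT threshold, Proc. FOCS 2002.
\bibitem{EGLNV} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and B.~Veli\v{c}kovi\'c, Efficient approximation of product distributions, \emph{Random Struct. Algorithms} \textbf{13}(1), 1998.
\bibitem{FLOS} N.~Fleischhacker, K.\,G.~Larsen, M.~Obremski, and M.~Simkin, Invertible Bloom lookup tables with less memory and randomness, arXiv:2306.07583.
\bibitem{GL} T.\,M.~Graf and D.~Lemire, Xor filters: faster and smaller than Bloom and cuckoo filters, \emph{ACM J. Exp. Algorithmics} \textbf{25}, 2020.
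\bibitem{HKL} Y.~Hu, W.~Kuszmaul, J.~Liang, H.~Yu, J.~Zhang, and R.~Zhou, Static retrieval revisited: to optimality and beyond, arXiv:2510.18237.
\bibitem{IKKM} M.~Ibrahimi, Y.~Kanoria, M.~Kraning, and A.~Montanari, The set of solutions of random XORSAT formulae, \emph{Ann. Appl. Probab.} \textbf{25}(5), 2015.
\bibitem{KZ} F.~Krzakala and L.~Zdeborov\'a, Hiding quiet solutions in random constraint satisfaction problems, \emph{Phys. Rev. Lett.} \textbf{102}, 2009.
\bibitem{MWHC} B.\,S.~Majewski, N.\,C.~Wormald, G.~Havas, and Z.\,J.~Czech, A family of perfect hashing methods, \emph{Computer J.} \textbf{39}(6), 1996.
\bibitem{Molloy} M.~Molloy, Cores in random hypergraphs and Boolean formulas, \emph{Random Struct. Algorithms} \textbf{27}(1), 2005.
\bibitem{PPR} A.~Pagh, R.~Pagh, and M.~Ru\v{z}i\'c, Linear probing with constant independence, \emph{SIAM J. Comput.} \textbf{39}(3), 2009.
\bibitem{PR} R.~Pagh and F.\,F.~Rodler, Cuckoo hashing, \emph{J. Algorithms} \textbf{51}, 2004.
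\bibitem{PT} M.~P\v{a}tra\c{s}cu and M.~Thorup, On the $k$-independence required by linear probing and minwise independence, \emph{ACM Trans. Algorithms} \textbf{12}(1), 2016.
\bibitem{PS} B.~Pittel and G.\,B.~Sorkin, The satisfiability threshold for $k$-XORSAT, \emph{Combin. Probab. Comput.} \textbf{25}(2), 2016.
\bibitem{Porat} E.~Porat, An optimal Bloom filter replacement based on matrix solving, Proc. CSR 2009.
\bibitem{Siegel} A.~Siegel, On universal classes of extremely random constant-time hash functions, \emph{SIAM J. Comput.} \textbf{33}(3), 2004.
\bibitem{Thorup} M.~Thorup, Simple tabulation, fast expanders, double tabulation, and high independence, Proc. FOCS 2013.
\bibitem{Voecking} B.~V\"ocking, How asymmetry helps load balancing, \emph{J. ACM} \textbf{50}(4), 2003.
\bibitem{Walzer} S.~Walzer, Peeling close to the orientability threshold: spatial coupling in hashing-based data structures, Proc. SODA 2021; arXiv:2001.10500.
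\end{thebibliography}
\end{document}
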